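\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{expl}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\divo}{\operatorname{div}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }

\title{Note on pseudo-monotone evolution problems\\ beyond the standard growth condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
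\maketitle

\begin{abstract}
We prove an existence theorem for evolution problems with time-dependent pseudo-monotone operators in which the solution need not be an admissible test function. It contains the theorem of Kaltenbach and R\r{u}\v{z}i\v{c}ka, and replaces their growth condition by a one-sided condition which we call relative semi-boundedness. For a compact evolution triple and a $p$-coercive operator, the admissible growth exponent rises from $p-1$ to any $r<p$. For three-dimensional fluids with a general pseudo-monotone stress we obtain the range $p\ge 9/5$ of the steady theory, instead of $p\ge 11/5$. Counterexamples show that existence fails for $r=p$, that without compactness it fails for every $r>p-1$, and that control of the operator on a dense set of test vectors is not sufficient.
\end{abstract}

\section{Introduction}

Pseudo-monotonicity allows one to handle monotone and compact non-linearities by a single argument. For time-independent problems the basic result is due to Brezis \cite{Bre68}.\footnote{The terminology is explained in Sections~\ref{sec:2} and~\ref{sec:3}.}

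\begin{thm}\label{thm:brezis}
Every bounded, coercive, pseudo-monotone operator $A\colon V\to V^*$ on a separable, reflexive Banach space $V$ is surjective.
\end{thm}

Nothing is assumed here about the rate at which $A$ grows. The situation is different for the initial value problem
\begin{equation}\label{eq:ivp}
u'+A(t)u=f\quad\text{in } I:=(0,T),\qquad u(0)=u_0,
\end{equation}
in an evolution triple $V\hookrightarrow H\hookrightarrow V^*$. Write $\|\cdot\|$, $|\cdot|$, $\|\cdot\|_*$ for the three norms. For $1<p<\infty$ and $p-1\le r\le p$ consider the growth condition
\begin{equation}\tag{G$_r$}
\|A(t)v\|_*\le \mathcal B(|v|)\big(\alpha(t)+\|v\|^r\big)\qquad\text{for a.e. $t\in I$ and all $v\in V$},
\end{equation}
where $\mathcal B$ is non-decreasing and $\alpha\in L^{p/r}(I)$. Kaltenbach and R\r{u}\v{z}i\v{c}ka \cite[Theorem~4.1]{KR21} proved the following.

\begin{thm}\label{thm:KR}
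Let $u_0\in H$ and $f\in L^{p'}(I,V^*)$. Let the operators $A(t)$ be demi-continuous, measurable in $t$, and satisfy (G$_{p-1}$). If the induced operator is Bochner pseudo-monotone, and Bochner coercive with respect to $f$ and $u_0$, then \eqref{eq:ivp} has a solution $u\in L^p(I,V)\cap W^{1,p'}(I,V^*)$.
\end{thm}

The exponent $p-1$ guarantees that the equation can be tested with $u$, and this is how the weak limit of the non-linearity is identified. A restriction with the same purpose appears in the earlier theory \cite{Lio69,Hir89,Shi97,Rou05,Liu11,BR17} and in the later extension to non-induced operators \cite{Kal19}.

Its cost can be seen in the equations for an incompressible shear dependent fluid in a bounded domain $\Omega\subset\R^3$,
\begin{equation}\label{eq:fluid}
\partial_tu-\divo\big(|Du|^{p-2}Du\big)+(u\cdot\nabla)u+\nabla\pi=f,\qquad \divo u=0,\qquad u|_{\partial\Omega}=0,
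\end{equation}
where $Du$ is the symmetric gradient. Theorem~\ref{thm:brezis} solves the steady problem for $p\ge 9/5$, whereas Theorem~\ref{thm:KR} needs $p\ge 11/5$ \cite[Example~5.1]{KR21}. It misses even the Newtonian case $p=2$. Smaller exponents have been reached by methods which use the local structure of the equation, namely $p>8/5$ by $L^\infty$-truncation \cite{Wol07} and $p>6/5$ by Lipschitz truncation \cite{DRW10}.

The first purpose of this note is to close the gap between the two abstract theorems. To this end we introduce \textbf{relative semi-boundedness}, a lower bound for $\la A(t)w,w-z\ra$ which takes the place of the growth condition. The resulting Theorem~\ref{thm:main} contains Theorem~\ref{thm:KR}. It applies to \eqref{eq:fluid} for all $p\ge 9/5$, also when the stress is replaced by a general, possibly non-local, pseudo-monotone operator. The second purpose is to show that the assumptions cannot be dropped. In the scale (G$_r$) the answer is complete.

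\begin{thm}\label{thm:scale}
Consider families $A(t)$ which are measurable in $t$, pseudo-monotone, $p$-coercive in the sense of (A.5) below, and satisfy (G$_r$).
\begin{itemize}
\item[(i)] If $V\hookrightarrow H$ is compact and $r<p$, then for all $u_0\in H$ and $f\in L^{p'}(I,V^*)$ problem \eqref{eq:ivp} has a solution $u\in L^p(I,V)\cap W^{1,p/r}(I,V^*)$ which satisfies the energy inequality.
\item[(ii)] Without compactness, existence fails in general for every $p$ and every $r>p-1$.
\item[(iii)] With compactness, existence fails in general for every $p$ and $r=p$.
\end{itemize}
\end{thm}

The idea of the existence proof is to test the approximate equation on a short interval $[s,s+h]$ with the frozen value $u(s)$, or with a regularization of it adapted to $h$, and to let $h\to0$. For almost every $s$, concentrations of the dissipation are invisible in this limit.

Several ingredients have precedents. Zhikov and Pastukhova \cite{Zhi09,ZP12} separate the absolutely continuous and singular parts of the limiting energy measure in their work on fluids with variable exponents, and this is the closest earlier idea known to us. Relative energy inequalities with a weight measuring the regularity of the test function are used to define dissipative and energy-variational solutions \cite{PLL96,EHL21}; here such an inequality serves to identify the non-linearity. The use of pseudo-monotonicity at fixed times goes back to \cite{LM87,Hir89,Shi97}.

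We do not obtain uniqueness or the energy equality, and we treat only induced operators on separable spaces. The range $6/5<p<9/5$ of \cite{DRW10} is not covered, since there the convective term does not map $V$ into $V^*$.

Section~\ref{sec:2} fixes the notation and the concept of solution. Section~\ref{sec:3} introduces the new notions and gives sufficient conditions for them. The existence theorem is proved in Section~\ref{sec:4} and applied to fluids in Section~\ref{sec:5}. Section~\ref{sec:6} contains the counterexamples.

\section{Preliminaries}\label{sec:2}

\subsection{Operators}

Throughout, $V$ is a real, separable, reflexive Banach space, densely and continuously embedded into a Hilbert space $H$. The duality pairing of $V$ is $\la\cdot,\cdot\ra$ and the inner product of $H$ is $(\cdot,\cdot)$. The pre-evolution triples of \cite{KR21} are included: take the intersection space $V\cap H$ used there as our $V$. We write $a_+=\max\{a,0\}$ and $a_-=\max\{-a,0\}$.

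An operator $A\colon V\to V^*$ is \textbf{bounded} if it maps bounded sets to bounded sets, \textbf{demi-continuous} if $v_n\to v$ implies $Av_n\wto Av$, and \textbf{coercive} if $\la Av,v\ra/\|v\|\to\infty$ as $\|v\|\to\infty$. It is \textbf{pseudo-monotone} if $v_n\wto v$ and $\limsup_n\la Av_n,v_n-v\ra\le0$ imply
\[
\la Av,v-y\ra\le\liminf_{n\to\infty}\la Av_n,v_n-y\ra\qquad\text{for all }y\in V.
\]
Continuous monotone operators are pseudo-monotone, sums of pseudo-monotone operators are pseudo-monotone, and bounded pseudo-monotone operators are demi-continuous (cf.~\cite[Chapter~27]{Zei90}). In the examples we use the following criterion.

\begin{lem}\label{lem:pm}
Let $A_0,A_1\colon V\to V^*$, with $A_0$ monotone and continuous. Suppose that $v_n\wto v$ implies $\la A_1v_n,v_n-v\ra\to0$, and that $A_1v_n\wto A_1v$ if in addition $\la A_0v_n-A_0v,v_n-v\ra\to0$. Then $A_0+A_1$ is pseudo-monotone.
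\end{lem}

\begin{proof}
Let $v_n\wto v$ and $\limsup_n\la (A_0+A_1)v_n,v_n-v\ra\le0$. Then $\limsup_n\la A_0v_n,v_n-v\ra\le0$, so $\la A_0v_n-A_0v,v_n-v\ra\to0$ by monotonicity. Hence $\la A_1v_n,v_n-y\ra\to\la A_1v,v-y\ra$ for all $y$, and the pseudo-monotonicity of $A_0$ gives the claim.
\end{proof}

\subsection{Evolution equations}

Let $I=(0,T)$ with $T<\infty$, and $1<p<\infty$. For a family $A(t)\colon V\to V^*$ we consider the following conditions.
\begin{itemize}
\item[\textbf{(A.1)}] $A(t)$ is demi-continuous for a.e.\ $t\in I$.
\item[\textbf{(A.2)}] $t\mapsto A(t)v$ is Bochner measurable for every $v\in V$.
\item[\textbf{(A.3)}] For every $M>0$ there is $\alpha_M\in L^1(I)$ with $\|A(t)v\|_*\le\alpha_M(t)$ for a.e.\ $t$ and all $\|v\|\le M$.
\item[\textbf{(A.4)}] $A(t)$ is pseudo-monotone for a.e.\ $t\in I$.
\item[\textbf{(A.5)}] There are $c_0>0$ and non-negative $c_1,c_2\in L^1(I)$ such that, for a.e.\ $t$ and all $v\in V$,
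\[\la A(t)v,v\ra\ge c_0\|v\|^p-c_1(t)|v|^2-c_2(t).\]
\end{itemize}
Condition (A.3) is the boundedness assumed in Theorem~\ref{thm:brezis}, and it follows from (G$_r$). For $x\colon I\to V$ we write $Ax$ for $t\mapsto A(t)x(t)$. Under (A.1) and (A.2) this function is measurable whenever $x$ is \cite[Section~2]{KR21}.

\begin{defn}[Solution]
Let $Z\subset V$ be a dense subspace, $u_0\in H$ and $f\in L^{p'}(I,V^*)$. A weakly continuous $u\colon[0,T]\to H$ with $u\in L^p(I,V)$ is a \textbf{$Z$-solution} of \eqref{eq:ivp} if, for every $z\in Z$, we have $\la Au,z\ra\in L^1(I)$ and
\begin{equation}\label{eq:weak}
(u(t),z)+\int_0^t\la Au-f,z\ra=(u_0,z)\qquad\text{for all }t\in[0,T].
\end{equation}
It is of \textbf{Leray--Hopf type} if moreover $\la Au,u\ra\in L^1(I)$ and
\begin{equation}\label{eq:energy}
\tfrac12|u(t)|^2+\int_s^t\la Au-f,u\ra\le\tfrac12|u(s)|^2
\end{equation}
for $s=0$ and a.e.\ $s\in I$, and all $t\in[s,T]$.
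\end{defn}

If $Au\in L^1(I,V^*)$, the choice of $Z$ is irrelevant and \eqref{eq:weak} says that $u\in W^{1,1}(I,V^*)$ solves \eqref{eq:ivp}. This is always the case under (G$_r$), and then we simply speak of solutions.

\section{Local Bochner pseudo-monotonicity and relative semi-boundedness}\label{sec:3}

In this section (A.1)--(A.3) are assumed. We first restrict the two notions of \cite{KR21} to bounded functions, on which they make sense without a growth condition.

\begin{defn}[Local Bochner pseudo-monotonicity]\label{def:lbpm}
The family $A$ is \textbf{locally Bochner pseudo-monotone} if, for every bounded sequence $(x_n)$ in $L^\infty(I,V)$ with $x_n(t)\wto x(t)$ in $V$ for a.e.\ $t$, the inequality
\begin{equation}\label{eq:pm1}
\limsup_{n\to\infty}\int_I\la Ax_n,x_n-x\ra\le0
\end{equation}
implies, for all $y\in L^\infty(I,V)$,
\begin{equation}\label{eq:pm2}
\int_I\la Ax,x-y\ra\le\liminf_{n\to\infty}\int_I\la Ax_n,x_n-y\ra .
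\end{equation}
\end{defn}

\emph{Bochner pseudo-monotonicity} in the sense of \cite{KR21} requires this implication for all $y\in L^p(I,V)$ and all sequences which converge weakly in $L^p(I,V)$, weakly-$*$ in $L^\infty(I,H)$, and weakly in $H$ at almost every time.

\begin{defn}[Bochner coercivity]
The family $A$ is \textbf{Bochner coercive} with respect to $f$ and $u_0$ if there is $R>0$ such that every $x\in L^\infty(I,V)$ with
\[
\tfrac12|x(t)|^2+\int_0^t\la Ax-f,x\ra\le\tfrac12|u_0|^2\qquad\text{for a.e. }t\in I
\]
satisfies $\|x\|_{L^p(I,V)}+\|x\|_{L^\infty(I,H)}\le R$.
\end{defn}

In \cite{KR21} the same is required for all $x\in L^p(I,V)\cap L^\infty(I,H)$. We now turn to the substitute for the growth condition.

\begin{defn}[Admissible weight]
Let $Z\subset V$ be a subspace and $\omega$ a seminorm on $Z$. The pair $(Z,\omega)$ is an \textbf{admissible weight} if for every $v\in V$ there are $z_k\in Z$ with
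\begin{equation}\label{eq:adm}
z_k\to v\ \text{ in }V\qquad\text{and}\qquad \omega(z_k)\,|z_k-v|^2\to0 .
\end{equation}
The pair $(V,0)$ is called the \textbf{trivial weight}.
\end{defn}

\begin{defn}[Relative semi-boundedness]\label{def:rsb}
The family $A$ is said to be
\begin{itemize}
\item[(i)] \textbf{relatively semi-bounded with respect to $(Z,\omega)$} if for all $R,\eps>0$ and $v\in V$ there are an open neighbourhood $U\subset V$ of $v$ and $0\le\gamma\in L^1(I)$ such that
\begin{equation}\label{eq:rsb}
\la A(t)w,w-z\ra\ge-\eps\|w\|^p-\gamma(t)-\omega(z)|w-z|^2
\end{equation}
for a.e.\ $t$, all $w\in V$ with $|w|\le R$, and all $z\in U\cap Z$;
\item[(ii)] \textbf{relatively semi-bounded of order $p$} if for all $R,\eps>0$ there are $C>0$ and $0\le\gamma\in L^1(I)$ such that
\begin{equation}\label{eq:rsbp}
\la A(t)w,w-z\ra\ge-\eps\|w\|^p-\gamma(t)-C\|z\|^p
\end{equation}
for a.e.\ $t$ and all $w,z\in V$ with $|w|,|z|\le R$.
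\end{itemize}
\end{defn}

Clearly (ii) implies (i) with the trivial weight. Both conditions are stable under sums, for a fixed weight, and under subtraction of $f\in L^{p'}(I,V^*)$. With the trivial weight, (i) is a relative of the condition of Brezis and Haraux \cite{BH76} for monotone operators.

\begin{prop}\label{prop:suff}
\begin{itemize}
\item[(i)] (A.4) implies local Bochner pseudo-monotonicity.
\item[(ii)] (A.5) implies Bochner coercivity with respect to all $f\in L^{p'}(I,V^*)$ and $u_0\in H$.
\item[(iii)] (A.5) and (G$_r$) with $r<p$ imply relative semi-boundedness with respect to the trivial weight.
\item[(iv)] The same conclusion holds if $A$ does not depend on $t$ and
\begin{equation}\label{eq:everypoint}
\inf_{|w|\le R}\big(\la Aw,w-v\ra+\eps\|w\|^p\big)>-\infty\qquad\text{for all }v\in V\text{ and }R,\eps>0.
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
\textbf{ad (i)} We follow \cite{Hir89,Shi97}. Let $(x_n)$ be as in Definition~\ref{def:lbpm} and satisfy \eqref{eq:pm1}, and set $g_n=\la Ax_n,x_n-x\ra$. By (A.3) the $g_n$ have an integrable majorant. By (A.4), $\liminf_n g_n(t)\ge0$ for a.e.\ $t$, since a subsequence with a negative limit would contradict pseudo-monotonicity with $y=x(t)$. Hence $(g_n)_-\to0$ in $L^1(I)$, and \eqref{eq:pm1} gives $g_n\to0$ in $L^1(I)$. Choose a subsequence which realizes the lower limit in \eqref{eq:pm2} and along which $g_n\to0$ a.e. Then (A.4) and Fatou's lemma yield \eqref{eq:pm2}.

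\textbf{ad (ii)} Absorb $\la f,x\ra$ by Young's inequality and apply Gronwall's lemma.

\textbf{ad (iii)} For $|w|\le R$, Young's inequality gives
\begin{equation}\label{eq:young}
|\la A(t)w,z\ra|\le\eps\|w\|^p+|\alpha(t)|^{p/r}+C(R,\eps)\|z\|^{p/(p-r)},
\end{equation}
while $\la A(t)w,w\ra\ge-c_1(t)R^2-c_2(t)$.

\textbf{ad (iv)} The function $z\mapsto\sup_{|w|\le R}\big(\la Aw,z-w\ra-\eps\|w\|^p\big)$ is convex, lower semi-continuous and finite on the Banach space $V$. It is therefore locally bounded.
\end{proof}

Condition \eqref{eq:everypoint} holds, for instance, if $\la Aw-Av,w-v\ra\ge-\rho(v)|w-v|^2$ for an arbitrary function $\rho\colon V\to[0,\infty)$. Next we show that the hypotheses of Theorem~\ref{thm:KR} imply ours.

\begin{prop}\label{prop:KR}
If $A$ satisfies (G$_{p-1}$) and is Bochner pseudo-monotone, then it is locally Bochner pseudo-monotone and relatively semi-bounded of order $p$.
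\end{prop}

\begin{proof}
By dominated convergence, the sequences in Definition~\ref{def:lbpm} converge weakly in $L^p(I,V)$ and weakly-$*$ in $L^\infty(I,H)$. This gives the first claim. In view of \eqref{eq:young} with $r=p-1$, the second follows once we know that
\[
\gamma(t):=\sup_{|w|\le R}\big(-\la A(t)w,w\ra-\eps\|w\|^p\big)
\]
is integrable. By (A.1) the supremum may be taken over a countable set containing $0$, so $\gamma$ is measurable and non-negative.

Suppose $\int_I\gamma=\infty$. Then for each $m$ there is an interval $I_m$ of length $2^{-m}T$ with $\int_{I_m}\gamma=\infty$. By monotone convergence we find a simple function $w_m$, vanishing outside $I_m$, with
\[
|w_m|\le R,\qquad -\la Aw_m,w_m\ra\ge\eps\|w_m\|^p\ \text{ a.e.},\qquad -\int_I\la Aw_m,w_m\ra\ge1 .
\]
Setting $w_m=0$ after a suitable time, we may assume that equality holds in the last relation. Then $\int_I\|w_m\|^p\le1/\eps$. Since $\sum_m|I_m|<\infty$, we have $w_m\to0$ almost everywhere, weakly in $L^p(I,V)$, and weakly-$*$ in $L^\infty(I,H)$. Now \eqref{eq:pm2} with $x=y=0$ reads $0\le-1$, a contradiction.
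\end{proof}

\section{Existence theorem}\label{sec:4}

\begin{thm}[Main theorem]\label{thm:main}
Let $u_0\in H$ and $f\in L^{p'}(I,V^*)$. Let $A$ satisfy (A.1)--(A.3), be locally Bochner pseudo-monotone, and be Bochner coercive with respect to $f$ and $u_0$. Assume one of the following.
\begin{itemize}
\item[(a)] The embedding $V\hookrightarrow H$ is compact, and $A$ is relatively semi-bounded with respect to an admissible weight $(Z,\omega)$.
\item[(b)] $A$ is relatively semi-bounded of order $p$. In this case $(Z,\omega)$ denotes the trivial weight.
\end{itemize}
Then \eqref{eq:ivp} has a $Z$-solution $u$ of Leray--Hopf type. If the weight is trivial, then $Au\in L^1(I,V^*)$ and $u\in W^{1,1}(I,V^*)$.
\end{thm}

Together with Proposition~\ref{prop:suff} this gives the following statement, which includes Theorem~\ref{thm:scale}\,(i).

\begin{cor}\label{cor:main}
Let $V\hookrightarrow H$ be compact and let $A$ satisfy (A.1)--(A.5). Suppose that (G$_r$) holds for some $r<p$, or that $A$ does not depend on $t$ and satisfies \eqref{eq:everypoint}. Then for all $u_0\in H$ and $f\in L^{p'}(I,V^*)$ there is a solution $u\in L^p(I,V)\cap W^{1,1}(I,V^*)$ of Leray--Hopf type. Under (G$_r$) we have $u'\in L^{p/r}(I,V^*)$.
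\end{cor}

\begin{rmk}
By Proposition~\ref{prop:KR}, case (b) contains Theorem~\ref{thm:KR}; the equation and (G$_{p-1}$) give $u'\in L^{p'}(I,V^*)$. Condition \eqref{eq:rsbp} is also more flexible than (G$_{p-1}$). For example, it persists under addition of terms whose $H$-norm is at most $\alpha(t)+C\|w\|^r$ with $\alpha\in L^1(I)$ and $r<p$.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\step{0. Reduction of assumptions:} The family $A-f$ satisfies the hypotheses with right-hand side $0$. We may therefore assume $f=0$.

\step{1. Galerkin approximation:} Choose a countable set $Z_0=\{z^1,z^2,\dots\}\subset Z$ such that the pairs $(z,\omega(z))$, $z\in Z_0$, are dense in the graph of $\omega$, viewed as a subset of the separable space $V\times\R$. Then \eqref{eq:adm} can be achieved with $z_k\in Z_0$. Let $V_n=\operatorname{span}\{z^1,\dots,z^n\}$, and let $u_0^n$ be the $H$-orthogonal projection of $u_0$ onto $V_n$. By (A.1)--(A.3) and Carath\'eodory's theorem \cite[Section~I.5]{Hal80}, the system
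\[
(u_n',z)+\la Au_n,z\ra=0\quad(z\in V_n),\qquad u_n(0)=u_0^n,
\]
has a maximal absolutely continuous solution with values in $V_n$. On its interval of existence,
\begin{equation}\label{eq:gal}
\tfrac12|u_n(t)-z|^2+\int_s^t\la Au_n,u_n-z\ra=\tfrac12|u_n(s)-z|^2\qquad(s\le t,\ z\in V_n).
\end{equation}
Taking $z=0$, we see that Bochner coercivity applies to $u_n\one_{[0,t]}$ for every $t$ in this interval. Hence $u_n$ exists on $[0,T]$, and
\begin{equation}\label{eq:apriori}
\|u_n\|_{L^p(I,V)}+\max_{[0,T]}|u_n|\le R
\end{equation}
with $R$ independent of $n$. From now on \eqref{eq:rsb} is used with this $R$.

\step{2. Convergence of the Galerkin solutions:} By \eqref{eq:rsb} with $z=0$, the negative part of $\la Au_n,u_n\ra$ is bounded in $L^1(I)$. By \eqref{eq:gal}, $\la Au_n,u_n\ra$ itself is then bounded in $L^1(I)$. For $z\in Z$ and $\lambda>0$, condition \eqref{eq:rsb} at the points $\pm\lambda z$ gives
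\[
|\la Au_n,z\ra|\le\lambda^{-1}\big(|\la Au_n,u_n\ra|+\|u_n\|^p\big)+\gamma_{\lambda,z}
\]
with $\gamma_{\lambda,z}\in L^1(I)$ independent of $n$. As $\lambda$ is arbitrary, the sequence $\la Au_n,z\ra$ is uniformly integrable.

Consequently, the functions $(u_n,z)$ are equicontinuous for each $z\in Z_0$, and the functions $|u_n|^2$ have uniformly bounded variation. By the theorems of Arzel\`a--Ascoli and Helly we may pass to a subsequence such that, for \emph{every} $t\in[0,T]$,
\[
u_n(t)\wto u(t)\ \text{ in }H,\qquad\text{and}\qquad d(t):=\lim_{n\to\infty}|u_n(t)-u(t)|^2\ \text{ exists}.
\]
The limit $u$ is weakly continuous in $H$ and satisfies \eqref{eq:apriori}, and $u(0)=u_0$, $d(0)=0$. For $z\in V$ we put
\[
\psi_z(t):=\lim_{n\to\infty}|u_n(t)-z|^2=|u(t)-z|^2+d(t).
\]
We may also assume that $\|u_n\|^p\,dt$ converges weakly-$*$ to a finite measure $\mu$ on $[0,T]$.

\step{3. Truncation in time:} For $M\in\N$ define
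\[
E_M=\{t:\|u(t)\|\le M\},\qquad E_{n,M}=\{t\in E_M:\|u_n(t)\|\le M\},\qquad g_{n,M}=\one_{E_{n,M}}\la Au_n,u_n-u\ra .
\]
Then $|I\setminus E_{n,M}|\le2R^pM^{-p}$ and $|g_{n,M}|\le2M\alpha_M$. After a diagonal extraction we have, for every $M$,
\[
\one_{I\setminus E_{n,M}}\overset{*}{\wto}\theta_M\ \text{ in }L^\infty(I),\qquad g_{n,M}\wto G_M\ \text{ in }L^1(I),
\]
and $\theta_M$ decreases to $0$ almost everywhere as $M\to\infty$.

Let $x=u\one_{E_M}$. Let $x_n$ be equal to $u_n$ on $\{g_{n,M}<0\}$ and to $x$ elsewhere. This sequence is bounded in $L^\infty(I,V)$. For a.e.\ $t$ it converges to $x(t)$ weakly in $H$, hence weakly in $V$. Moreover, $\int_I\la Ax_n,x_n-x\ra=-\int_I(g_{n,M})_-\le0$. So \eqref{eq:pm2} with $y=x$ shows that $(g_{n,M})_-\to0$ in $L^1(I)$. Since $(g_{n,M})_+$ is non-decreasing in $M$, we conclude
\begin{equation}\label{eq:Gmon}
0\le G_M\le G_{M+1}\qquad\text{a.e. in }I .
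\end{equation}

\step{4. Relative energy inequality:} For each $\eps\in\{1,\frac12,\frac13,\dots\}$, cover $V$ by countably many neighbourhoods $U$ from Definition~\ref{def:rsb}\,(i). This gives a countable family of triples $(\eps,U,\gamma)$. Fix one of them and let $z\in U\cap Z_0$. Using (A.3) on $E_{n,M}$ and \eqref{eq:rsb} on its complement, we get
\[
\la Au_n,u_n-z\ra\ge g_{n,M}-\alpha_M\one_{E_M}\|u-z\|-\eps\|u_n\|^p-\gamma\one_{I\setminus E_{n,M}}-\omega(z)|u_n-z|^2 .
\]
We insert this into \eqref{eq:gal} and let $n\to\infty$. For all $s\le t$ it follows that
\begin{equation}\label{eq:rel}
\tfrac12\psi_z(t)+\int_s^tG_M\le\tfrac12\psi_z(s)+\omega(z)\int_s^t\psi_z+X_z(s,t),
\end{equation}
where
\[
X_z(s,t):=\int_s^t\big(\alpha_M\one_{E_M}\|u-z\|+\gamma\theta_M\big)+\eps\mu([s,t]).
\]

Call $s\in I$ \emph{regular} if $u(s)\in V$, the limit $\mu'(s)=\lim_{h\downarrow0}\mu([s,s+h])/h$ exists and is finite, \eqref{eq:Gmon} and $\theta_M\to0$ hold at $s$, and $s$ is a Lebesgue point of the countably many functions
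\[
G_M,\qquad \alpha_M,\qquad \gamma\theta_M,\qquad \alpha_M\one_{E_M}\|u-z\|\quad(z\in Z_0).
\]
We also require that each $\gamma(s)$ is finite. Almost every $s$ is regular. If $s$ is regular, $z_k\to u(s)$ in $V$ and $h_k\downarrow0$, then
\begin{equation}\label{eq:leb}
\lim_{k\to\infty}\frac1{h_k}X_{z_k}(s,s+h_k)=\gamma(s)\theta_M(s)+\eps\mu'(s).
\end{equation}
Indeed, for any $z\in Z_0$ the triangle inequality bounds the upper limit of the averages of $\alpha_M\one_{E_M}\|u-z_k\|$ by $2\alpha_M(s)\|u(s)-z\|$, which can be made arbitrarily small.

\step{5. Vanishing of the defects:} We claim that
\begin{equation}\label{eq:claim}
d=0\quad\text{and}\quad G_M=0\qquad\text{a.e. in $I$, for all }M\in\N .
\end{equation}

\step{5.1 Case (a):} By Fatou's lemma, $\liminf_n\|u_n(t)\|<\infty$ for a.e.\ $t$. For such $t$ a subsequence of $(u_n(t))$ converges strongly in $H$, so $d(t)=0$.

Let $s$ be regular with $d(s)=0$, and put $v=u(s)$. Given $\eps$, choose a triple $(\eps,U,\gamma)$ with $v\in U$, and take $z_k\in U\cap Z_0$ as in \eqref{eq:adm}. With $1/0=\infty$, set
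\[
h_k=\min\Big\{\frac1{4\omega(z_k)},\ |z_k-v|+\frac1k\Big\}.
\]
Then $h_k\to0$, $\omega(z_k)h_k\le\frac14$, and $|z_k-v|^2/h_k\to0$ by \eqref{eq:adm}. Let
\[
m_k=\sup_{[s,s+h_k]}\psi_{z_k},\qquad Y_k=\tfrac12|z_k-v|^2+X_{z_k}(s,s+h_k).
\]
For $t\in[s,s+h_k]$ the right-hand side of \eqref{eq:rel} is at most $Y_k+m_k/4$. As $G_M\ge0$, this gives first $m_k\le4Y_k$ and then $\int_s^{s+h_k}G_M\le2Y_k$. Dividing by $h_k$ and using \eqref{eq:leb}, we obtain
\[
G_M(s)\le2\gamma(s)\theta_M(s)+2\eps\mu'(s).
\]
By \eqref{eq:Gmon} we may replace $\theta_M$ by $\theta_{M'}$ for any $M'\ge M$. Letting $M'\to\infty$ and then $\eps\to0$ yields $G_M(s)=0$.

\step{5.2 Case (b):} Here $\omega=0$, so \eqref{eq:rel} extends by continuity to all $z\in U$. Put $q_h(s)=(d(s+h)-d(s))/h$. For regular $s$ we take $z=u(s)$, so that $\psi_z(s)=d(s)$ and $\psi_z\ge d$. Arguing with \eqref{eq:leb} and \eqref{eq:Gmon} as above, we find
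\begin{equation}\label{eq:dini}
\limsup_{h\downarrow0}q_h(s)+2G_M(s)\le0 .
\end{equation}
To integrate this inequality we must exclude singular growth of $d$. From \eqref{eq:gal} and \eqref{eq:rsbp}, used with $R+1$, we get for every $\eps>0$
\begin{equation}\label{eq:upper}
\psi_z(t)\le\psi_z(s)+2\eps\mu([s,t])+2\int_s^t\gamma_\eps+2C_\eps(t-s)\|z\|^p .
\end{equation}
This holds first for $z\in Z_0$ with $|z|\le R+1$, and by continuity for all $z\in V$ with $|z|\le R$.

The choice $z=0$, $s=0$ gives $\limsup_{t\downarrow0}(d(t)+|u(t)|^2)\le|u_0|^2$, since $\eps$ is arbitrary. As $u(t)\wto u_0$, it follows that $d(t)\to0$ for $t\downarrow0$.

Now fix $\tau<T$. The choice $z=u(s)$ gives, for $h<T-\tau$ and a.e.\ $s\in(0,\tau)$,
\[
(q_h+2G_M)_+(s)\le\frac{2\eps}h\mu([s,s+h])+\Big(\frac2h\int_s^{s+h}\gamma_\eps+2C_\eps\|u(s)\|^p+2G_M(s)\Big).
\]
The integral of the first term over $(0,\tau)$ is at most $2\eps\mu([0,T])$. The bracket converges in $L^1(0,\tau)$ as $h\to0$. By \eqref{eq:dini} and Vitali's theorem, the minimum of the bracket and the left-hand side tends to $0$ in $L^1(0,\tau)$. Since $\eps$ is arbitrary, $\int_0^\tau(q_h+2G_M)_+\to0$. On the other hand, if $\tau$ is a Lebesgue point of $d$, then
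\[
\int_0^\tau q_h=\frac1h\int_\tau^{\tau+h}d-\frac1h\int_0^hd\;\longrightarrow\;d(\tau).
\]
Thus $d(\tau)+2\int_0^\tau G_M\le0$ for a.e.\ $\tau$. Both terms are non-negative, and \eqref{eq:claim} follows.

\step{6. Identification of the limit:} Let again $x=u\one_{E_M}$, and let now $x_n$ be equal to $u_n$ on $E_{n,M}$ and to $x$ elsewhere. By \eqref{eq:claim}, $\int_I\la Ax_n,x_n-x\ra=\int_Ig_{n,M}\to0$. Applying \eqref{eq:pm2} with $y=x\pm\varphi$ we get
\[
\int_{E_{n,M}}\la Au_n-Au,\varphi\ra\to0\qquad\text{for all }\varphi\in L^\infty(I,V).
\]
We choose $\varphi=\eta z$ and $\varphi=\eta x$ with $\eta\in L^\infty(I)$ and $z\in Z_0$, and use $g_{n,M}\wto0$. This gives, weakly in $L^1(I)$,
\begin{equation}\label{eq:ident}
\one_{E_{n,M}}\la Au_n,z\ra\wto(1-\theta_M)\la Au,z\ra,\qquad
\one_{E_{n,M}}\la Au_n,u_n\ra\wto(1-\theta_M)\la Au,u\ra .
\end{equation}
By Step 2, the left-hand sides are bounded in $L^1(I)$ uniformly in $n$ and $M$. Monotone convergence shows that $\la Au,z\ra$ and $\la Au,u\ra$ are integrable. Furthermore,
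\[
\limsup_{n\to\infty}\Big|\int_0^t\la Au_n-Au,z\ra\Big|\le\sup_n\int_{I\setminus E_{n,M}}|\la Au_n,z\ra|+\int_I\theta_M|\la Au,z\ra| .
\]
The right-hand side tends to $0$ as $M\to\infty$, by uniform integrability. This proves \eqref{eq:weak} for $z\in Z_0$.

For $z\in Z$ take $z_k\in Z_0$ with $z_k\to z$ in $V$ and $\omega(z_k)\to\omega(z)$. By \eqref{eq:rsb} near $\pm z$, the functions $\la Au,z_k\ra$ have an integrable majorant for large $k$. Hence \eqref{eq:weak} holds for $z$. If the weight is trivial, \eqref{eq:rsb} on a ball of radius $\delta$ around $0$ gives $\delta\|Au\|_*\le\la Au,u\ra+\|u\|^p+\gamma$, so $Au\in L^1(I,V^*)$.

\step{7. Energy inequality:} We take $z=0$ in \eqref{eq:gal} and apply \eqref{eq:rsb} on $I\setminus E_{n,M}$. With \eqref{eq:ident} we obtain
\[
\tfrac12|u(t)|^2+\int_s^t(1-\theta_M)\la Au,u\ra\le\tfrac12|u(s)|^2+\tfrac12d(s)+\eps R^p+\int_I\gamma\theta_M .
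\]
Let $M\to\infty$ and then $\eps\to0$. Since $d(s)=0$ for $s=0$ and a.e.\ $s$, this is \eqref{eq:energy}.
\end{proof}

\section{Examples}\label{sec:5}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and $p\ge9/5$. Let $\mathcal V$ be the space of solenoidal fields in $C_0^\infty(\Omega)^3$, and let $V$ and $H$ be its closures with respect to $\|\nabla\cdot\|_{L^p}$ and $\|\cdot\|_{L^2}$. The embedding $V\hookrightarrow H$ is compact. Since $W_0^{1,9/5}\hookrightarrow L^{9/2}$, the form
\[
b(u,v,w)=\int_\Omega(u\cdot\nabla)v\cdot w\,dx
\]
is bounded on $V^3$, and it is skew in its last two arguments. We define $B\colon V\to V^*$ by $\la Bw,z\ra=b(w,w,z)$.

\begin{expl}[Unsteady fluids with a pseudo-monotone stress, $p\ge 9/5$]\label{ex:fluid}
Let $S(t)\colon V\to V^*$ be any family satisfying (A.1)--(A.5) and (G$_r$) for some $r<p$. Then for all $u_0\in H$ and $f\in L^{p'}(I,V^*)$ the problem
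\[
u'+S(t)u+Bu=f,\qquad u(0)=u_0,
\]
has a $\mathcal V$-solution of Leray--Hopf type.
\end{expl}

For the stress in \eqref{eq:fluid} this is known \cite{Wol07,DRW10}. The point is that $S$ need be neither local nor monotone. An admissible choice is the stress $\nu(\|Du\|_{L^p})|Du|^{p-2}Du$, with $\nu$ continuous and bounded between positive constants. Almost everywhere convergence of the gradients would not identify its limit.

The exponent $9/5$ enters once more in the following lemma.

\begin{lem}\label{lem:weight}
The pair $Z=\mathcal V$, $\omega(z)=\|\nabla z\|_{L^\infty}$ is an admissible weight.
\end{lem}

\begin{proof}
It suffices to construct, for small $\delta>0$, maps $P_\delta\colon V\to\mathcal V$ with
\begin{equation}\label{eq:Pdelta}
\|P_\delta v\|\le C\|v\|,\qquad|P_\delta v-v|\le C\delta^{5/6}\|v\|,\qquad\omega(P_\delta v)\le C\delta^{-5/3}\|v\| .
\end{equation}
Indeed, for $\varphi\in\mathcal V$ the field $z=\varphi+P_\delta(v-\varphi)$ then satisfies $\|z-v\|\le C\|v-\varphi\|$ and
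\[
\omega(z)|z-v|^2\le C\big(\delta^{5/3}\omega(\varphi)+\|v-\varphi\|\big)\|v-\varphi\|^2 .
\]
Choosing first $\varphi$ close to $v$ and then $\delta$ small gives \eqref{eq:adm}.

As $\Omega$ is Lipschitz, there are finitely many $\eta_i,\rho_i\in C_0^\infty(\R^3)$ with $\sum_i\eta_i=1$ near $\overline\Omega$, $\int\rho_i=1$, and $(\overline\Omega\cap\operatorname{supp}\eta_i)+\delta\operatorname{supp}\rho_i\subset\Omega$ for small $\delta$. Put $\rho_{i,\delta}=\delta^{-3}\rho_i(\cdot/\delta)$. For $g\in W^{1,9/5}(\R^3)$, the difference $\rho_{i,\delta}*g-g$ is bounded by $C\delta\|\nabla g\|_{L^{9/5}}$ in $L^{9/5}$ and by $C\|\nabla g\|_{L^{9/5}}$ in $L^{9/2}$. Interpolation and H\"older's inequality give
\[
\|\rho_{i,\delta}*g-g\|_{L^2}\le C\delta^{5/6}\|\nabla g\|_{L^{9/5}},\qquad\|\nabla(\rho_{i,\delta}*g)\|_{L^\infty}\le C\delta^{-5/3}\|\nabla g\|_{L^{9/5}} .
\]
Extend $v$ by zero and set $v_\delta=\sum_i\rho_{i,\delta}*(\eta_iv)\in C_0^\infty(\Omega)^3$. Then $v_\delta$ obeys the three bounds in \eqref{eq:Pdelta}. Its divergence is $g_\delta=\sum_i\rho_{i,\delta}*(\nabla\eta_i\cdot v)$. Since $\sum_i\nabla\eta_i\cdot v=0$, we have
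\[
\|g_\delta\|_{L^p}\le C\|v\|,\qquad\|g_\delta\|_{L^2}\le C\delta^{5/6}\|v\|,\qquad\|\nabla g_\delta\|_{L^\infty}\le C\delta^{-5/3}\|v\| .
\]
On a bounded Lipschitz domain, Bogovski\u{\i}'s operator $\mathcal R\colon C_0^\infty(\Omega)\to C_0^\infty(\Omega)^3$ satisfies $\divo\mathcal Rg=g$ if $g$ has mean zero, and $\|\mathcal Rg\|_{W^{m+1,q}}\le C\|g\|_{W^{m,q}}$ for $m=0,1$ and $1<q<\infty$ (cf.~\cite{GHH06}). Because $W^{2,4}\hookrightarrow W^{1,\infty}$, the field $P_\delta v=v_\delta-\mathcal Rg_\delta$ satisfies \eqref{eq:Pdelta}.
\end{proof}

\begin{proof}[Proof of Example~\ref{ex:fluid}]
The operator $B$ is bounded and $\la Bw,w\ra=0$. If $w_n\wto w$ in $V$, then $w_n\to w$ in $H$, so $\la Bw_n,z\ra\to\la Bw,z\ra$ for $z\in\mathcal V$. Hence $B$ is weakly continuous, and pseudo-monotone by Lemma~\ref{lem:pm} with $A_0=0$. Thus $S+B$ satisfies (A.1)--(A.5). For $w\in V$ and $z\in\mathcal V$,
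\[
\la Bw,w-z\ra=b(w-z,z,w-z)+b(z,z,w-z)\ge-\omega(z)|w-z|^2-C\|z\|^2\|w-z\| .
\]
By Young's inequality, $B$ is relatively semi-bounded with respect to the weight of Lemma~\ref{lem:weight}. So is $S$, by Proposition~\ref{prop:suff}\,(iii). Now Proposition~\ref{prop:suff}\,(i),\,(ii) and Theorem~\ref{thm:main}\,(a) apply.
\end{proof}

\section{Counterexamples}\label{sec:6}

The first two examples prove Theorem~\ref{thm:scale}\,(ii) and (iii). The third shows that the admissibility condition \eqref{eq:adm} cannot be weakened to density of $Z$. In all three we exclude every solution, whether or not it satisfies the energy inequality.

The first construction repeats a variant of Kakutani's fixed point free map \cite{Kak43} infinitely often as $t\downarrow0$. It is related to the failure of Peano's theorem in infinite dimensions \cite{God75}, and moves energy between modes by scheduled rotations in the spirit of \cite{Tao16}.

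\begin{expl}[Compactness is needed for every $r>p-1$]
Let $p-1<r<p$. There are an evolution triple, $T>0$, $f\in L^\infty(I,H)$, and a family $A(t)$ satisfying (A.1)--(A.5) and
\[
\|A(t)v\|_*\le C(1+|v|)(1+\|v\|^r),
\]
such that \eqref{eq:ivp} with $u_0=0$ has no solution.
\end{expl}

\begin{proof}
\step{1. Time intervals:} Let $\tau_k=2^{-(r+1)k}$. We use intervals $F_{n,k}$, $D_{n,k}$ for $k\ge n\ge1$, and $L_{n,k}$ for $k>n\ge1$. Each has length $\tau_k$ and is called a \emph{slot of level $k$}. For fixed $n$ we place them side by side in the order
\[
F_{n,n},\,D_{n,n},\,F_{n,n+1},\,D_{n,n+1},\,\dots\quad\dots,\,L_{n,n+2},\,L_{n,n+1}.
\]
The two sequences accumulate at a common point $t_n$ and fill an interval $J_n$. We place $J_{n+1}$ immediately to the left of $J_n$, so that the $J_n$ fill a bounded interval $I=(0,T)$. Let $K_{n,n}=J_n\cup J_{n-1}$, with $J_0=\emptyset$. For $k>n$ let $K_{n,k}$ be the smallest interval containing $F_{n,k}$ and $L_{n,k}$. Then $|K_{n,k}|\le C\tau_k$.

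\step{2. Spaces and operators:} A vector $v$ consists of blocks $v_i$, each with a weight $\lambda_i$ and a threshold $m_i(t)$. There are two kinds:
\begin{itemize}
\item for $k\ge n$, a block $v_{n,k}=\big(y_{n,k},(x_{n,k,N})_{N\ge k}\big)\in\R\times\ell^2$, with weight $2^k$ and threshold $\one_{K_{n,k}}$;
\item for each slot $\sigma$ of level $k$, a block $c_\sigma\in\R$, with weight $2^k/\tau_k$ and threshold $\tau_k\one_\sigma$.
\end{itemize}
Define $H$ and $V$ by $|v|^2=\sum_i|v_i|^2$ and $\|v\|^p=\sum_i\lambda_i^p|v_i|^p$. Since $\sum_i\lambda_i^{-p'}<\infty$, they form an evolution triple. Let
\[
(A_0(t)v)_i=v_i+\lambda_i^p\big(|v_i|-m_i(t)\big)_+^{p-1}\frac{v_i}{|v_i|}.
\]
This operator is continuous, and
\begin{gather*}
\la A_0(t)v-A_0(t)w,v-w\ra\ge|v-w|^2,\qquad\|A_0(t)v\|_*\le C|v|+\|v\|^{p-1},\\
\la A_0(t)v,v\ra\ge2^{1-p}\|v\|^p-\sum_i\lambda_i^pm_i(t)^p .
\end{gather*}
The integral of the last sum is at most $C\sum_kk2^{kp}\tau_k$, which is finite because $r+1>p$.

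We say that a skew operator $\Gamma$ \emph{turns} the coordinate $a$ into the coordinate $b$ if $(\Gamma v)_a=-v_b$ and $(\Gamma v)_b=v_a$. To each slot $\sigma$ we assign such an operator $\Gamma_\sigma$, vanishing on all coordinates not mentioned, and an angle $\vartheta_\sigma(v)$:
\begin{itemize}
\item for $F_{n,n}$, $\Gamma_\sigma=0$ and $\vartheta_\sigma=0$;
\item for $F_{n,k}$ with $k>n$, it turns $y_{n,k-1}$ into $y_{n,k}$, and $\vartheta_\sigma=\pi/2$;
\item for $D_{n,k}$, it turns $y_{n,k}$ into $x_{n,k,k}$, and $\vartheta_\sigma=\phi_{n,k}(v)$;
\item for $L_{n,k}$, it turns $x_{n,k,N}$ into $x_{n,k-1,N}$ for all $N\ge k$, and $\vartheta_\sigma=\pi/2$.
\end{itemize}
Here, with $\xi^n=(\xi^n_N)_{N\ge n}:=(x_{n,n,N})_{N\ge n}$,
\[
\phi_{n,n}=\Big(1-\frac{2|\xi^{n+1}|}{\tau_{n+1}}\Big)_+,\qquad\phi_{n,k}=\min\Big\{1,\frac{2|\xi_k^{n+1}|}{\tau_{n+1}}\Big\}\quad(k>n).
\]
For $t$ in a slot $\sigma$ of level $k$ we set
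\[
A_1(t)v=-\frac{r+1}{\tau_k}\min\Big\{1,\frac{e^t|c_\sigma|}{\tau_k}\Big\}^r\,\vartheta_\sigma(e^tv)\,\Gamma_\sigma v .
\]
We have $\la A_1(t)v,v\ra=0$. From $\|\Gamma_\sigma v\|_*\le C2^{-k}|v|$ and $|c_\sigma|/\tau_k\le2^{-k}\|v\|$ we get $\|A_1(t)v\|_*\le C|v|\|v\|^r$.

For fixed $t$, $A_1(t)$ is the product of $\Gamma_\sigma$ and a bounded scalar function which is continuous on $H$. If $v_j\wto v$, then $(\Gamma_\sigma v_j,v_j-v)=-(\Gamma_\sigma v_j,v)\to0$. If in addition $\la A_0v_j-A_0v,v_j-v\ra\to0$, then $v_j\to v$ in $H$. Hence Lemma~\ref{lem:pm} applies, and $A=A_0+A_1$ has all the stated properties.

Finally, for $t\in\sigma$ let $f(t)$ have the entry $e^{-t}$ at $c_\sigma$, and also at $y_{n,n}$ if $\sigma=F_{n,n}$. All other entries are zero.

\step{3. Behaviour of a solution:} Suppose that $u$ is a solution. From now on coordinates refer to $w=e^tu$. They are absolutely continuous and evolve under the rotations, the forcing $e^tf$, and a damping term $-\kappa_i(t)w_i$. Here $\kappa_i\ge0$, and $\kappa_i=0$ whenever $|w_i|\le m_i$. In particular, each coordinate vanishes until the first slot in which it is forced or rotated.

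On a slot $\sigma$ of level $k$ we therefore have $|c_\sigma|\le\tau_k$. So $c_\sigma$ is undamped there, and $c_\sigma(t)=t-\inf\sigma$. The factor $(r+1)\tau_k^{-1}(c_\sigma/\tau_k)^r$ thus has integral $1$ over $\sigma$.

Fix $n$. On each interval $[0,t]$ with $t<t_n$, only finitely many coordinates of the blocks $w_{n,k}$ are non-zero. The sum of their squares is at most $\tau_n^2$ up to the end of $F_{n,n}$, and does not increase afterwards. After $t_n$, each $y_{n,k}^2$ and each finite sum $\sum_{k=n}^Nx_{n,k,N}^2$ is non-increasing. Hence $|w_{n,k}|\le\tau_n\le1$ at all times, and $w_{n,k}$ is undamped on $K_{n,k}$.

It follows that $\xi^{n+1}$, and with it each $\phi_{n,k}$, is constant on $J_n$. Every slot in $J_n$ therefore performs an exact rotation by its angle. Starting from $y_{n,n}=\tau_n$ at the end of $F_{n,n}$, we find at the end of $J_n$
\begin{equation}\label{eq:kak}
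\xi^n_N=\tau_n\sin\phi_{n,N}\prod_{k=n}^{N-1}\cos\phi_{n,k}\qquad(N\ge n).
\end{equation}
For $n\ge2$, these are the values which determine the angles in $J_{n-1}$.

\step{4. Contradiction:} With $\rho=2|\xi^{n+1}|/\tau_{n+1}$ we have $\sum_k\phi_{n,k}^2\ge(1-\rho)_+^2+\min\{1,\rho^2\}\ge\frac12$. Since $\cos^2\phi\le e^{-\phi^2}$ on $[0,1]$, \eqref{eq:kak} gives
\[
|\xi^n|^2=\tau_n^2\Big(1-\prod_{k\ge n}\cos^2\phi_{n,k}\Big)\ge\tau_n^2(1-e^{-1/2})>\frac{\tau_n^2}4\qquad\text{for all }n .
\]
Consequently $\phi_{n,n}=0$ and $\xi_n^n=0$ for all $n$. By \eqref{eq:kak}, $\xi_N^{n+1}=0$ implies $\xi_N^n=0$ for $N>n$. Downward induction from $n=N$ shows that $\xi^n_N=0$ for all $n\le N$. This contradicts $|\xi^n|>\tau_n/2$.
\end{proof}

\begin{expl}[The exponent $r=p$ is not admissible]
For every $p$ there are a compact evolution triple, a time-independent pseudo-monotone operator with
\[
\la Av,v\ra=\|v\|^p,\qquad\|Av\|_*\le C(1+\|v\|^p),
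\]
and $u_0\in H$, such that \eqref{eq:ivp} with $f=0$ has no solution for any $T>0$.
\end{expl}

\begin{proof}
Let $H=\R\times\ell^2$, and define $V$ by $\|(y,x)\|^p=|y|^p+\sum_{k\ge1}|4^kx_k|^p$. The embedding is compact. With $h(y)=4y/(1+y^2)$ and $\chi_k=\min\{1,(4^k|x_k|-k)_+\}$, set
\[
A(y,x)=\Big(|y|^{p-2}y+h(y)\sum_k\chi_k|4^kx_k|^p,\ \big((1-yh(y)\chi_k)\,4^{kp}|x_k|^{p-2}x_k\big)_k\Big).
\]
The identity and the bound are immediate. The operator $A$ is the sum of the derivative of $\|\cdot\|^p/p$ and the terms containing $\chi_k$. On a ball of radius $M$ only the terms with $k<M$ are present. They form a continuous map of finitely many coordinates with finite-dimensional range. So $A$ is pseudo-monotone by Lemma~\ref{lem:pm}.

Let $u_0=(1,(2^{-k})_k)$ and suppose that $u=(y,x)$ is a solution. By continuity, $yh(y)\ge\frac32$ on some interval $[0,\delta]$. On this interval, whenever $x_k\ge2^{-k}$, we have $\chi_k=1$ and
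\[
x_k'\ge\tfrac12\,4^{kp}x_k^{p-1}\ge2^{k-1}.
\]
As $x_k$ is of class $C^1$, it never drops below $2^{-k}$ on $[0,\delta]$. Thus $x_k(\delta)\ge2^{k-1}\delta$ for all $k$, contradicting $u(\delta)\in H$.
\end{proof}

\begin{expl}[A dense set of test vectors is not sufficient]
For $p=2$ there are a compact evolution triple, a dense subspace $Z$ with a seminorm $\omega$, and a time-independent operator $A$ with the following properties. It satisfies (A.1)--(A.5), it is relatively semi-bounded with respect to $(Z,\omega)$, and
\[
|\la Aw,z\ra|\le C_z(1+|w|)\qquad(w\in V,\ z\in Z).
\]
Nevertheless, for some $u_0\in V$ and $f\in L^2(I,V^*)$ there is no $Z$-solution of \eqref{eq:ivp}.
\end{expl}

\begin{proof}
\step{1. Parameters:} Let $T=1$ and, for $k\ge1$, let $\beta_k=2^{-k-1}$ and $\eps_k=\beta_k^2/(8k)$. Choose $\tau_l\in(0,1]$ so small that
\[
\tau_l(4/\eps_k+2k)\le\beta_k^2/8\qquad\text{for }k\in\{l,l+1\}.
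\]
Let $\pi_k\ge0$ be a smooth $\tau_k$-periodic function with maximum $k+1$ and $\pi_k(0)=0$, which vanishes outside a fraction $2^{-k}$ of each period. Choose $m_k>0$ such that $F_k:=m_k\min\{1,(\pi_k-k)_+\}$ has mean value $1$, and put $F_0=1$. Finally, choose $0<\delta_k\le2^{-k}$ with $\delta_k|\pi_k'|\le2^{-k}$.

\step{2. Spaces and operator:} Let $V=\ell^2$, with elements $v=(y,(X_k)_k,(P_k)_k)$, and define $H$ by
\[
|v|^2=y^2+\sum_k(\eps_kX_k^2+\delta_kP_k^2).
\]
The embedding is compact. We represent $V^*$ through the inner product of $\ell^2$, and let $Z$ be the space of finitely supported vectors. Put $\zeta_k(y)=(1-(k-1)y_+)_+$. Let $\chi\colon\R\to[0,1]$ be continuous, with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[\frac23,\infty)$. Define $\Phi_0=1$,
\[
\Phi_k(v)=m_k\min\{1,(P_k-k)_+\}\,\zeta_{k+1}(y)\,\chi(X_k/\beta_k),
\]
and $Av=v-g(v)$, where
\[
g(v)=\Big(1-2\min\Big\{1,\sum_kX_k^2\Big\},\ \Big(\frac{\beta_k^2+\Phi_{k-1}(v)-\Phi_k(v)}{\max\{X_k,\beta_k/2\}}\Big)_k,\ 0\Big).
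\]
We have $\Phi_k(v)=0$ for $k\ge\max\{1,\|v\|\}$. Hence $g$ is continuous and compact, and $A$ is bounded and pseudo-monotone by Lemma~\ref{lem:pm}. The product of $X_k$ and the corresponding entry of $g$ is at most $\beta_k^2+\Phi_{k-1}-\Phi_k$. Summing over $k$ gives $\la Av,v\ra\ge\frac12\|v\|^2-2$. Each entry of $g$ is bounded on $V$, which gives the bound on $\la Aw,z\ra$.

To verify \eqref{eq:rsb}, let $z=(\hat y,\hat X,\hat P)\in Z$ with $\|z\|\le M$, and put $a_k=2|\hat X_k|/\beta_k+2|\hat X_{k+1}|/\beta_{k+1}$. Then
\[
\la Aw,w-z\ra\ge-C(M)-\sum_{k>M+1}a_k\Phi_k(w).
\]
If $k>M+1$ and $\Phi_k(w)\ne0$, then the $P_k$-coordinates of $w$ and $z$ differ by at least $1$, so $\delta_k\le|w-z|^2$. Thus \eqref{eq:rsb} holds with the seminorm $\omega(z)=\sum_km_ka_k/\delta_k$.

\step{3. Non-existence:} Let $u_0=(0,(\beta_k)_k,0)$ and $f=(0,0,(\delta_k\pi_k'+\pi_k)_k)\in L^2(I,V^*)$. Suppose that $u=(y,X,P)$ is a $Z$-solution. Then $P_k=\pi_k$ and
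\begin{equation}\label{eq:relay}
y'+y=1-2\min\Big\{1,\sum_kX_k^2\Big\},\qquad y(0)=0 .
\end{equation}
In particular $|y'|\le2$. Put $\varphi_k=\zeta_k(y)-\zeta_{k+1}(y)\ge0$. We show by induction on $k$ that
\begin{equation}\label{eq:track}
X_k\ge\tfrac23\beta_k\quad\text{and}\quad|X_k^2-\beta_k^2-\varphi_k|\le\tfrac12\beta_k^2\qquad\text{on }[0,1].
\end{equation}
Assume this for $k-1$; for $k=1$ nothing is assumed. As long as $X_k\ge\frac23\beta_k$, we have
\[
\tfrac{\eps_k}2(X_k^2)'+X_k^2=\beta_k^2+\varphi_k+(F_{k-1}-1)\zeta_k(y)-(F_k-1)\zeta_{k+1}(y).
\]
Hence $X_k^2-\beta_k^2$ is the image of the last three terms under the operator
\[
\Lambda\eta(t)=\frac2{\eps_k}\int_0^te^{-2(t-s)/\eps_k}\eta(s)\,ds .
\]
The functions $\zeta_k(y)$ and $\zeta_{k+1}(y)$ take values in $[0,1]$ and are $2k$-Lipschitz in time, and $\varphi_k(0)=0$. Integration by parts therefore gives $|\Lambda\varphi_k-\varphi_k|\le2k\eps_k=\beta_k^2/4$. For $l\ge1$ the primitive $\int_0^t(F_l-1)$ is bounded by $\tau_l$. Integrating by parts again, each of the two oscillating terms contributes at most $\tau_l(4/\eps_k+2k)\le\beta_k^2/8$, with $l=k-1$ or $l=k$; the first is absent if $k=1$. This proves the second inequality in \eqref{eq:track}. It implies $X_k^2\ge\frac12\beta_k^2>(\frac23\beta_k)^2$, so by continuity both inequalities persist on $[0,1]$.

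Now $\sum_k\varphi_k=\one_{\{y>0\}}$ and $\sum_k\beta_k^2=\frac1{12}$. Hence $\sum_kX_k^2$ differs from $\one_{\{y>0\}}$ by at most $\frac18$. By \eqref{eq:relay}, $y'\le-\frac34$ a.e.\ on $\{y>0\}$ and $y'\ge\frac34$ a.e.\ on $\{y\le0\}$. The first inequality and $y(0)=0$ force $y\le0$ on $[0,1]$. The second then gives $y(1)\ge\frac34$, a contradiction.
\end{proof}

\end{document}
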